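\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\E}{{\mathbf E}\,}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\rmax}{\widetilde{\max}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\title[Sharp convergence of Bergman geodesics]
{Bergman geodesics: sharp convergence on toric varieties and failure of $C^1$ convergence in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

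\begin{document}

\begin{abstract}
Song and Zelditch proved that the Bergman approximations $\psi_k$ to the geodesic ray of a toric test configuration converge in $C^1$ when the initial metric is torus invariant. We show that in their setting the $\psi_k$ are bounded in $C^2$ and converge in $C^{1,\theta}$ at the exact rate $k^{-(1-\theta)/2}$.

We then show that their theorem does not extend to general data. On every projective manifold of dimension at least four there are Bergman geodesic rays, and Bergman geodesic segments, with smooth positively curved data, of which no subsequence converges in $C^1$. On projective space this occurs for a toric test configuration with a non-invariant initial metric. On flag manifolds the $\psi_k$ are always uniformly Lipschitz, so the examples are extremal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the approximation, due to Phong-Sturm \cite{PS1,PS2}, of geodesics in the space of K\"ahler metrics by geodesics of Bergman metrics. The limiting segments and rays are of class $C^{1,1}$ \cite{Ch,PS3,CTW1,CTW2}, and in general no better \cite{SZ1,LV}. The best convergence one could hope for is therefore in $C^{1,\theta}$ for all $\theta<1$. Song-Zelditch \cite{SZ1} obtained $C^1$ convergence, without a rate, for toric test configurations and torus invariant initial metrics. Our purpose is to prove the optimal statement in that setting, and to show that for general data even $C^1$ convergence is false.

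The closest other results are the following. For segments, Berndtsson \cite{B} proved uniform convergence on any polarized manifold, and Song-Zelditch \cite{SZ2} proved $C^2$ convergence in the toric case. For rays, Finski \cite{F} studied the weighted Bergman kernels which give the time derivative at $t=0$. B{\l}ocki-Darvas \cite{BD} recently proved $C^{1,\theta}$ convergence for the Bergman potentials of a fixed metric whose curvature is bounded above and strictly positive. They point out that the corresponding statement for weak geodesics is known only in the toric setting. Theorem \ref{FAIL} below shows that it does not hold in general.

We now fix notation. Let $L\to M$ be an ample line bundle over a projective manifold of dimension $n$. Let $h_0$ be a smooth metric on $L$ with positive curvature $\omega_0$, and give $H^0(M,L^k)$ the norm $\|s\|^2=\int_M|s|^2_{h_0^k}\omega_0^n$. An orthonormal basis $\{s_i\}$ and real weights $\eta_i$ define a Bergman geodesic
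\begin{equation}\label{PSIK}
\psi_k(t,z)=\frac1k\log Z_k(t,z),\qquad Z_k(t,z)=\sum_i e^{t\eta_i}|s_i(z)|^2_{h_0^k}.
\end{equation}
There are two cases.
\begin{itemize}
\item {\it Rays} ($t\ge0$). A test configuration determines a decreasing filtration $\fcal^\lambda H^0(M,L^k)$, $\lambda\in\Z$. The basis and the integer weights are chosen so that $\fcal^\lambda$ is spanned by the $s_i$ with $\eta_i\ge\lambda$; see \cite[\S9]{RW}.
\item {\it Segments} ($0\le t\le1$). A second positively curved metric $h_1$ is given. The $s_i$ are orthogonal for its $L^2$ inner product, with squared norms $e^{-\eta_i}$.
\end{itemize}
In both cases the Phong-Sturm geodesic is $\psi=\lim_k(\sup_{l\ge k}\psi_l)^*$. The normalization in \cite{SZ1} rescales $t$ and adds a function of $t$ alone, which affects none of our statements.

If $(M,L)$ is toric with polytope $P$ and $h_0$ is torus invariant, then the $s_i$ are the normalized monomials $s_\alpha$, $\alpha\in kP\cap\Z^n$. A toric test configuration has weights
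\begin{equation}\label{WEIGHTS}
\eta_\alpha=-kf(\alpha/k)+O(1),
\end{equation}
with $f$ convex, rational and piecewise linear \cite{D,SZ1}. Our first result allows more general $f$.

\begin{theo}\label{TORIC}
Let $(M,L,h_0)$ be toric, let $f$ be a convex Lipschitz function on $P$, and let the weights satisfy \eqref{WEIGHTS} uniformly in $k$ and $\alpha$. For each $T>0$ there are $C,c>0$ such that on $[0,T]\times M$, for all large $k$ and all $0\le\theta\le1$:
\begin{enumerate}
\item $\|\psi_k\|_{C^2}\le C$;
\item $\|\psi_k-\psi\|_{C^0}\le Ck^{-1}\log k$ and $\|\psi_k-\psi\|_{C^{1,\theta}}\le Ck^{-(1-\theta)/2}$;
\item if $f$ is piecewise linear and not affine, then $\|\psi_k-\psi\|_{C^{1,\theta}}\ge ck^{-(1-\theta)/2}$.
\end{enumerate}
\end{theo}

The main result is that, without the symmetry, the gradients of the $\psi_k$ need not be equicontinuous. We say that $\psi_k$ {\it oscillates at time $t$} if there are a point $p\in M$ and constants $C,c>0$ with the following property: for every large $k$ there are points $p_k,p_k'$ within distance $C/k$ of $p$ such that, in a fixed chart,
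\[
|d_z\psi_k(t,p_k)-d_z\psi_k(t,p_k')|\ge c.
\]
In that case no subsequence of $\psi_k(t,\cdot)$ converges in $C^1$, and $\|\psi_k(t,\cdot)\|_{C^{1,\theta}}\ge c'k^\theta$ for $0<\theta\le1$.

\begin{theo}\label{FAIL}
Let $L\to M$ be any ample line bundle over a projective manifold of dimension $n\ge4$.
\begin{enumerate}
\item For every $t_0>0$ there are a power $L^r$, a test configuration for $(M,L^r)$ and a smooth positively curved metric $h_0$ on $L^r$ whose Bergman rays oscillate at every time $t\ge t_0$. If $M=\CP^n$, the test configuration can be taken to be toric.
\item For every $t\in(0,1)$ there are a power $L^r$ and smooth positively curved metrics $h_0,h_1$ on $L^r$ whose Bergman segments oscillate at time $t$.
\end{enumerate}
\end{theo}

On projective space nothing worse can happen.

\begin{theo}\label{LIP}
Let $M$ be a rational homogeneous manifold, for instance $\CP^n$. For every ray and every segment, the $\psi_k$ are uniformly Lipschitz on $[0,T]\times M$ (with $T=1$ for segments). They converge to $\psi$ in $C^{0,\theta}$ for all $\theta<1$.
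\end{theo}

We do not decide whether $C^1$ convergence holds for general data when $n\le3$, nor whether Theorem \ref{LIP} holds on every $M$.

Theorem \ref{TORIC} is proved with the tilted lattice point measures of \cite{SZ1}. We replace their large deviations principle by moment estimates on the scale $k^{-1/2}$, uniform up to the boundary of $P$.

For Theorem \ref{FAIL} we use a singular curve $\Sigma\subset\C^n$ and a function $F$ which is holomorphic on each branch of $\Sigma$ but does not extend holomorphically across the singular point $0$. We arrange that the weight is $2\Re F$ along suitable contours in $\Sigma$. A residue identity then makes the value of every section at $0$ smaller than usual by a factor $k$. On the other hand $z_0F$ is a polynomial, and this lets us construct a section of normal size which behaves like the coordinate $z_0$. Hence $\log Z_k$ has a dip of width $1/k$ at the origin. The tools are classical: the Grothendieck residue of a complete intersection, H\"ormander's estimate, and the restriction of a geodesic problem to holomorphic discs, as in \cite{LV}.

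The article is organized as follows. After the background in \S\ref{BACK}, we estimate the lattice point measures in \S\ref{MEAS} and prove Theorem \ref{TORIC} in \S\ref{PFTORIC}. In \S\ref{CURVE} we construct the curve, the sections and the metrics, and in \S\ref{PFFAIL} we prove Theorem \ref{FAIL}. Theorem \ref{LIP} is proved in \S\ref{PFLIP}.

\section{\label{BACK}Background on Bergman geodesics and toric varieties}

Throughout, $k$ is large, and $C,c$ are positive constants independent of $k$. We write $a\asymp b$ for $cb\le a\le Cb$.

\subsection{Norms of sections}
For a smooth metric $h$ on $L$, the mean value and Cauchy inequalities on balls of radius $k^{-1/2}$ give, for $s\in H^0(M,L^k)$,
\begin{equation}\label{MEAN}
|s(z)|^2_{h^k}\le Ck^n\int_{B(z,k^{-1/2})}|s|^2_{h^k}\,dV,\qquad \|\nabla s\|\le C\sqrt k\,\|s\|.
\end{equation}
Put $\|\sum c_is_i\|_t^2=\sum e^{-t\eta_i}|c_i|^2$. By Cauchy-Schwarz,
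\begin{equation}\label{EXT}
Z_k(t,z)=\sup_{s\neq0}|s(z)|^2_{h_0^k}/\|s\|_t^2 .
\end{equation}
For a segment, $\|\cdot\|_0$ and $\|\cdot\|_1$ are the $L^2$ norms of $h_0$ and $h_1$. Let $S(\tau)=\sum c_i(\tau)s_i$ be bounded and holomorphic on the strip $0\le\Re\tau\le1$. The maximum principle, applied to the vector $(c_i(\tau)e^{-\tau\eta_i/2})_i$, gives
\begin{equation}\label{THREE}
\|S(t)\|_t\le\max_{j=0,1}\ \sup_{\Re\tau=j}\|S(\tau)\|_j .
\end{equation}
Conversely, each $s=\sum c_is_i$ lies in such a family, namely
\begin{equation}\label{FAM}
S(\tau)=\sum c_ie^{(\tau-t)\eta_i/2}s_i,\qquad S(t)=s,\quad \|S(\tau)\|_{\Re\tau}=\|s\|_t.
\end{equation}

\subsection{The symplectic potential}
Let $(M,L,h_0)$ be toric, with Delzant polytope $P=\{\ell_r\ge0\text{ for all }r\}$. We work in the chart $\C^n$ of a vertex, normalized so that the vertex is $0$ and $\ell_j(x)=x_j$ for $j\le n$. The facets with $r>n$ will be called {\it distant}. Finitely many polydiscs $\{|z_j|\le B\}$ in such charts cover $M$.

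Write $h_0=e^{-\phi}$ and $\rho_j=\log|z_j|^2$. The moment map is $\mu_0=\nabla_\rho\phi$. It is inverted by $\rho=\nabla u(x)$, where $u$ is the Legendre transform of $\phi$. By \cite{G,A}, the function $u-\sum\ell_r\log\ell_r$ is smooth on $P$, and
\begin{equation}\label{HESS}
\nabla^2u\asymp\sum_r d\ell_r^2/\ell_r
\end{equation}
in the interior $P^o$. In particular, if $z$ stays in a bounded subset of $\C^n$, then $x=\mu_0(z)$ stays away from the distant facets and $x_j\asymp|z_j|^2$.

For $y\in P$ and $x\in P^o$ put
\[
D(y,x)=u(y)-u(x)-\langle\nabla u(x),y-x\rangle .
\]
This is the rate function of \cite{SZ1}. Integrating \eqref{HESS} twice along a segment gives $D(y,x)\asymp\sum_rH(\ell_r(y),\ell_r(x))$, where $H(a,b)=a\log(a/b)-a+b$. Since $(\sqrt a-\sqrt b)^2\le H(a,b)\le(a-b)^2/b$, we obtain
\begin{equation}\label{DBOUND}
c\sum_{j\le n}(\sqrt{y_j}-\sqrt{x_j})^2\le D(y,x)\le C\sum_{j\le n}\frac{(y_j-x_j)^2}{x_j}.
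\end{equation}
The lower bound always holds. The upper bound holds when $x$ stays away from the distant facets.

If $y=\alpha/k$, then $|z^\alpha|^2e^{-k\phi(z)}=e^{ku(y)-kD(y,\mu_0(z))}$. The moment map pushes $\omega_0^n$ forward to a multiple of Lebesgue measure. So, up to a constant factor,
\begin{equation}\label{MONO}
|s_\alpha(z)|^2_{h_0^k}=\frac{e^{-kD(y,\mu_0(z))}}{V_k(y)},\qquad V_k(y)=\int_Pe^{-kD(y,x)}\,dx .
\end{equation}

\subsection{The toric ray}
On the open orbit define
\begin{equation}\label{LEG}
\psi(t,z)+\phi(z)=\max_{y\in P}\{\langle y,\rho\rangle-u(y)-tf(y)\}.
\end{equation}
This is the formula of \cite{SZ1}. We prove below that $\psi_k\to\psi$ uniformly, so the notation is consistent.

The maximum is attained at a unique point $x=x(t,z)$. This point is interior, because $u$ has infinite slope at $\partial P$ and $f$ is Lipschitz. Hence
\begin{equation}\label{GRAD}
\nabla_\rho(\psi+\phi)=x,\qquad \partial_t\psi=-f(x),\qquad \rho=\nabla u(x)+t\nu
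\end{equation}
for some subgradient $\nu$ of $f$ at $x$. Since $\nu$ is bounded, $x$ stays away from the distant facets and $x_j\asymp|z_j|^2$, uniformly for $t\le T$ and $|z_j|\le B$.

\section{\label{MEAS}The measures $\mu_k^{z,t}$}

Let $\mu_k^{z,t}$ be the probability measure on $kP\cap\Z^n$ which gives $\alpha$ the mass $e^{t\eta_\alpha}|s_\alpha(z)|^2_{h_0^k}/Z_k(t,z)$. We write $\E$ and $\Var$ for its mean and variance. All estimates are uniform for $0\le t\le T$ and $0<|z_j|\le B$.

\subsection{Norming constants}
\begin{lem}\label{VK}
For all $y\in P$,
\[
ck^{-n}\le V_k(y)\le Ck^{-n}\prod_{j\le n}(1+ky_j)^{1/2}.
\]
If $y$ stays away from the distant facets, then $V_k(y)\asymp k^{-n}\prod_j(1+ky_j)^{1/2}$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{DBOUND} and the estimate $\int_0^\infty e^{-c(\sqrt a-\sqrt s)^2}ds\le C\sqrt{1+a}$. Suppose that $y$ stays away from the distant facets. The box
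\[
1\le k(x_j-y_j)/\sqrt{1+ky_j}\le2,\qquad j=1,\dots,n,
\]
lies in $P$, and $kD(y,x)\le C$ on it by \eqref{DBOUND}. This gives the matching lower bound. Every $y\in P$ satisfies this hypothesis, uniformly, in the chart of some vertex. Hence $V_k\ge ck^{-n}$ on $P$.
\end{proof}

\subsection{Moment estimates}
We first treat points with $k|z_j|^2\ge1$ for all $j$. Let $x=x(t,z)$ and put
\[
\sigma_j=\sqrt k\,|z_j|,\qquad J=\{j:\sigma_j=1\},\qquad \Delta(\alpha)=\max_j\frac{|\alpha_j-kx_j|}{\sigma_j}.
\]
Thus $1\le\sigma_j\le B\sqrt k$ and $kx_j\asymp\sigma_j^2$.

\begin{prop}\label{MOM}
If $k|z_j|^2\ge1$ for all $j$, then
\[
c\le Z_ke^{-k\psi}\le Ck^{2n},\qquad \E(1+\Delta)^3\le C,\qquad \mu_k^{z,t}\{\alpha_j=0\text{ for all }j\in J\}\ge c .
\]
\end{prop}

\begin{proof}
With $\nu$ as in \eqref{GRAD}, put $b(y)=t(f(y)-f(x)-\langle\nu,y-x\rangle)$. This function is convex, nonnegative and uniformly Lipschitz, and $b(x)=0$. By \eqref{WEIGHTS} and \eqref{MONO}--\eqref{GRAD},
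\[
e^{t\eta_\alpha}|s_\alpha(z)|^2_{h_0^k}\asymp e^{k\psi}w_\alpha,\qquad w_\alpha=\frac{e^{-kD(y,x)-kb(y)}}{V_k(y)},\quad y=\alpha/k .
\]
Let $A=k^n/\prod\sigma_j$, so that $c\le A\le k^n$. We claim that
\begin{align}
w_\alpha&\le CAe^{-c\Delta(\alpha)}e^{-kb(\alpha/k)}&&\text{for all }\alpha,\label{UP}\\
w_\alpha&\ge cAe^{-kb(\alpha/k)}&&\text{when $\Delta(\alpha)$ is bounded.}\label{LOW}
\end{align}

For \eqref{LOW}, note that $kD(y,x)\le C\Delta^2$ by \eqref{DBOUND}. Also $1+\alpha_j\le C\sigma_j^2$, so $V_k(y)\le C/A$.

For \eqref{UP}, the lower bound in \eqref{DBOUND} gives $kD(y,x)\ge c\Delta^2/(1+\Delta)$. It remains to check that $V_k(y)^{-1}\le CA(1+\Delta)^n$. If $\ell_r(y)\ge\ell_r(x)/2$ for all $r>n$, this follows from Lemma \ref{VK} and the inequality $\sigma_j\le C(1+\Delta)\sqrt{1+\alpha_j}$. Otherwise $|y-x|\ge c$, so $\Delta\ge c\sqrt k$, and $V_k(y)^{-1}\le Ck^n\le CAk^{n/2}$ suffices.

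Now fix an integer $N\ge1$. For $\alpha$ with $N-1\le\Delta(\alpha)\le N$, put $\tilde\alpha=kx+(\alpha-kx)/N$. Define a lattice point $\beta$ by $\beta_j=\lfloor\tilde\alpha_j\rfloor$ for $j\notin J$ and $\beta_j=0$ for $j\in J$. Since $\tilde\alpha_j\le C$ for $j\in J$, we have $|\beta-\tilde\alpha|\le C$. Therefore $\Delta(\beta)\le C$ and $|\beta/k-x|\le Ck^{-1/2}$, so that $\beta\in kP$. The map $\alpha\mapsto\beta$ is at most $CN^n$ to one. By the properties of $b$,
\[
kb(\beta/k)\le kb(\tilde\alpha/k)+C\le kb(\alpha/k)+C .
\]
Hence $w_\alpha\le Ce^{-cN}w_\beta$ by \eqref{UP} and \eqref{LOW}. Summing over $\alpha$ and $N$ gives
\[
\sum_\alpha(1+\Delta(\alpha))^3w_\alpha\le C\sum_{\beta:\ \beta_j=0\ (j\in J)}w_\beta .
\]
This proves the last two assertions. Rounding $kx$ in the same way gives a lattice point with $w_\beta\ge cA$. Together with \eqref{UP}, this proves the first.
\end{proof}

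\begin{prop}\label{VAR}
For all $z$ with $0<|z_j|\le B$,
\[
\E\alpha_j\le Ck|z_j|^2,\qquad \Var\alpha_j\le Ck|z_j|^2,\qquad \Var\eta_\alpha\le Ck .
\]
\end{prop}

\begin{proof}
Choose $z'$ with $|z_j'|^2=\max(|z_j|^2,1/k)$, and let $x,J,\Delta$ refer to $z'$. The measure $\mu_k^{z,t}$ is obtained from $\mu_k^{z',t}$ by multiplying by
\[
\prod_{j\in J}(k|z_j|^2)^{\alpha_j}\le1
\]
and normalizing. The normalizing constant is at least $c$, by the last assertion of Proposition \ref{MOM}. Hence $\E(1+\Delta)^2\le C$ at $z$ as well. This gives the bounds for $j\notin J$. It also gives the bound for $\eta_\alpha$, since $|\eta_\alpha+kf(x)|\le C\sqrt k(1+\Delta)$.

Let $j\in J$. Then $\alpha_j\le C(1+\Delta)$, and the factor above is at most $k|z_j|^2$ whenever $\alpha_j\ne0$. So $\E\alpha_j\le\E\alpha_j^2\le Ck|z_j|^2$.
\end{proof}

\section{\label{PFTORIC}$C^{1,\theta}$ convergence: Proof of Theorem \ref{TORIC}}

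\subsection{Upper bounds}
The function $\Psi_k=\psi_k+\phi$ has the form $\frac1k\log\sum c_\alpha e^{t\eta_\alpha+\langle\alpha,\rho\rangle}$. Its derivatives in $(t,\rho)$ are therefore $1/k$ times the cumulants of $(\eta_\alpha,\alpha)$ under $\mu_k^{z,t}$. By Proposition \ref{VAR} and Cauchy-Schwarz,
\begin{gather*}
|\partial_{\rho_j}\Psi_k|\le C|z_j|^2,\qquad |\partial_{\rho_i}\partial_{\rho_j}\Psi_k|\le C|z_i||z_j|,\\
|\partial_t\partial_{\rho_j}\Psi_k|\le C|z_j|,\qquad |\partial_t\Psi_k|+|\partial_t^2\Psi_k|\le C .
\end{gather*}
The first and second Euclidean derivatives of $\rho_j$ are $O(|z_j|^{-1})$ and $O(|z_j|^{-2})$. So the first and second derivatives of $\psi_k$ in $(t,z)$ are bounded on the open orbit, and hence everywhere by continuity.

At points with $k|z_j|^2\ge1$ for all $j$, Proposition \ref{MOM} and \eqref{GRAD} give
\begin{gather*}
|\psi_k-\psi|\le Ck^{-1}\log k,\\
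|\partial_{\rho_j}(\psi_k-\psi)|=|\E\alpha_j/k-x_j|\le C|z_j|k^{-1/2},\\
|\partial_t(\psi_k-\psi)|=|\E\eta_\alpha/k+f(x)|\le Ck^{-1/2}.
\end{gather*}
In particular $\psi_k\to\psi$ on the open orbit. Statement (1) follows, and $\psi$ extends to a $C^{1,1}$ function on $[0,T]\times M$.

Every point of the polydisc lies within $Ck^{-1/2}$ of a point of the above kind, and $d(\psi_k-\psi)$ is uniformly Lipschitz. Hence $|d(\psi_k-\psi)|\le Ck^{-1/2}$ everywhere, and then $|\psi_k-\psi|\le Ck^{-1}\log k$ everywhere. Interpolation between $C^1$ and $C^{1,1}$ proves (2).

\subsection{Lower bound}
Choose $x_0\in P^o$ near which $f$ is the maximum of two affine functions that agree at $x_0$ and have gradients $\nu_1\ne\nu_2$. Put $\nu=\nu_2-\nu_1$, fix $t\in(0,T]$, and consider the line
\[
\rho(s)=\nabla u(x_0)+t\nu_1+s\nu .
\]
By \eqref{GRAD}, the maximizer $x(s)$ equals $x_0$ for $0\le s\le t$. For small $s<0$ it equals $\nabla_\rho\phi(\nabla u(x_0)+s\nu)$, since this point lies on the side where $\nabla f=\nu_1$.

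Let $\Psi(s)$ and $\Psi_k(s)$ be the restrictions of $\psi+\phi$ and $\psi_k+\phi$ to the line. Then $\Psi'(s)=\langle\nu,x(s)\rangle$. By strict convexity of $\phi$,
\[
|\Psi'(\delta)+\Psi'(-\delta)-2\Psi'(0)|\ge c\delta\qquad\text{for small }\delta>0 .
\]
On the other hand, $k\Psi_k'''$ is the third central moment of $\langle\nu,\alpha\rangle$. So $|\Psi_k'''|\le Ck^{1/2}$ by Proposition \ref{MOM}, and the same second difference of $\Psi_k'$ is at most $Ck^{1/2}\delta^2$. Take $\delta=\epsilon k^{-1/2}$ with $\epsilon$ small and fixed. The second difference of $(\Psi_k-\Psi)'$ is then at least $c\delta/2$ in absolute value. Hence $\|\psi_k-\psi\|_{C^{1,\theta}}\ge c'\delta^{1-\theta}$, which is (3). \qed

\section{\label{CURVE}A singular curve and its weight}

From now on $n=m+1\ge4$ and $z=(z_0,\dots,z_m)\in\C^n$. We write $B_r$ for the ball of radius $r$ about $0$, and we fix $R=3\sqrt n$. Put
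\[
q_i=z_i^{16}-z_0^{16}\quad(1\le i\le m),\qquad I=(q_1,\dots,q_m)\subset\C[z].
\]
The curve $\Sigma=\{q=0\}$ is the union of the lines $\zeta\mapsto\zeta\varepsilon$, where $\varepsilon=(1,\varepsilon_1,\dots,\varepsilon_m)$ and $\varepsilon_i^{16}=1$. Define
\[
G=\Big(z_1^4+z_1^2z_2^2-\tfrac12z_2^4\Big)z_1^{13}z_2^{13}z_3^{15}\cdots z_m^{15},\qquad F=G/z_0 .
\]
The function $F$ is homogeneous of degree $\kappa=15m-1\ge44$, and $F(\zeta\varepsilon)=G(\varepsilon)\zeta^\kappa$.

\subsection{Two algebraic lemmas}
\begin{lem}\label{RES}
If $s$ is holomorphic near $0\in\C^n$, then
\[
\sum_\varepsilon\varepsilon_1\cdots\varepsilon_m\ \operatorname*{Res}_{\zeta=0}\ s(\zeta\varepsilon)e^{-kF(\zeta\varepsilon)}\frac{d\zeta}{\zeta^{\kappa+1}}=-16^mk\,s(0).
\]
\end{lem}

\begin{proof}
The residue equals $s_\kappa(\varepsilon)-kG(\varepsilon)s(0)$, where $s_\kappa$ is the homogeneous part of $s$ of degree $\kappa$. The sum $\sum_\varepsilon\varepsilon_1\cdots\varepsilon_m\,\varepsilon^\beta$ equals $16^m$ if $\beta_1,\dots,\beta_m$ are all congruent to $15$ modulo $16$, and it vanishes otherwise. No monomial of degree $\kappa<15m$ has this property. Exactly one monomial of $G$ has it, and its coefficient is $1$.
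\end{proof}

\begin{lem}\label{FORMAL}
There are homogeneous polynomials $N_j\in I^{2j}$ of degree $15mj$, for $j=2,3,4$, with the following property. If
\[
g=z_0+\sum_{j=2}^4k^j\frac{N_j}{z_0^{j-1}},
\]
then for $0\le j\le4$ the coefficient $S_j$ of $k^j$ in $ge^{kF}$ is a homogeneous polynomial of degree $j\kappa+1$.
\end{lem}

\begin{proof}
We have $S_0=z_0$ and $S_1=G$. Let $j\ge2$, and suppose that $N_i$ has been chosen for $i<j$. Then $S_j=(N_j+T_j)/z_0^{j-1}$, where $T_j$ is a known homogeneous polynomial of degree $15mj$. It suffices to show that $T_j\in I^{2j}+(z_0^{j-1})$.

Since $z_i^{16}\equiv q_i$ modulo $z_0^{16}$, a monomial $z^\beta$ lies in this ideal if
\[
\beta_0\ge j-1\qquad\text{or}\qquad\sum_{i\ge1}\lfloor\beta_i/16\rfloor\ge2j .
\]
For $j=2$ we have $T_2=G^2/2$, and
\[
G^2=\Big(z_1^8+2z_1^6z_2^2-z_1^2z_2^6+\tfrac14z_2^8\Big)z_1^{26}z_2^{26}z_3^{30}\cdots z_m^{30}.
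\]
The term $z_1^4z_2^4$ has cancelled, and every remaining monomial satisfies the second condition. For $j=3,4$, any monomial of degree $15mj$ with $\beta_0\le j-2$ satisfies
\[
\sum_{i\ge1}\lfloor\beta_i/16\rfloor\ge\frac{15m(j-1)-(j-2)}{16}>2j-1,
\]
because $m\ge3$.
\end{proof}

\subsection{The weight}
Let $U$ be the cone $\{|q|<|z_0|^{16}/4\}$, which contains $\Sigma\setminus0$. Off $U$ we have $|q|\ge c|z|^{16}$. Choose a smooth function $\chi:\C^n\setminus0\to[0,1]$, homogeneous of degree $0$, equal to $1$ on $U$ and supported in $\{|q|\le|z_0|^{16}/2\}$. On $\supp\chi$ all the $|z_i|$ are comparable to $|z|$. For a large constant $A\ge1$ put
\[
v_0=2\chi\Re F+Ae^{|z|^2}|q|^2\qquad\text{on }\bar B_{4R}.
\]
This function is $C^2$, it is smooth away from $0$, and it equals $2\Re F$ on $\Sigma$.

The Levi form of $e^{|z|^2}|q|^2$ is at least $|q|^2$ times the Euclidean one, because $\log|q|^2$ is plurisubharmonic. The term $\chi\Re F$ is pluriharmonic on $U$, and its second derivatives are $O(|z|^{\kappa-2})=O(|z|^{32})$. So for large $A$ the function $v_0$ is plurisubharmonic, and strictly so off $\Sigma$. Increasing $A$, we also have
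\begin{equation}\label{VLOW}
v_0\ge2\Re F+|q|^2\ \text{ on }U,\qquad v_0\ge2|F|{\bf 1}_{\supp\chi}+|z|^{32}\ \text{ off }U .
\end{equation}
Along $\Sigma\setminus0$, the forms $dz_0,dq_1,\dots,dq_m$ are independent. Hence $v_0+\gamma(z_0)$ is strictly plurisubharmonic away from $0$ whenever $\gamma$ is smooth and strictly subharmonic.

Let $\rmax$ be a regularized maximum which equals $\max$ when its arguments differ by at least $1$. Put
\[
\phi_{FS}=\log\frac{1+|z|^2}{1+4R^2}.
\]
Fix an integer $N_0$ such that $N_0\phi_{FS}\le v_0-1$ on $B_R$ and $N_0\phi_{FS}\ge v_0+1$ for $3R\le|z|\le4R$. Define
\[
v=\rmax(v_0,N_0\phi_{FS})\ \text{ on }B_{4R},\qquad v=N_0\phi_{FS}\ \text{ elsewhere}.
\]
Then $v$ is plurisubharmonic on $\C^n$, with $v=v_0$ on $B_R$ and $v\ge v_0$ on $B_{4R}$.

\subsection{A section which behaves like $z_0$}
Let $d\lambda$ be Lebesgue measure, and put $dV_*=(1+|z|^2)^{-2}d\lambda$. We use H\"ormander's theorem \cite[Theorem 4.4.2]{H}: if $\Phi$ is plurisubharmonic on $\C^n$ and $\sigma$ is a $\dbar$-closed $(0,1)$-form with $\int|\sigma|^2e^{-\Phi}d\lambda<\infty$, then $\dbar r=\sigma$ has a solution with
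\[
\int|r|^2e^{-\Phi}dV_*\le\int|\sigma|^2e^{-\Phi}d\lambda .
\]

\begin{prop}\label{QK}
There are polynomials $Q_k$ of degree at most $kN_0$ such that:
\begin{enumerate}
\item for each fixed $\xi$, $Q_k(z)=z_0+o(1/k)$ uniformly for $|z|\le\xi/k$;
\item for each $\delta>0$ and each measurable function $b:\C\to[0,1]$,
\[
\int_{\C^n}b(z_0)|Q_k|^2e^{-kv}dV_*\le C_\delta\Big(k^{-n}+k^{-m}\int_{|\zeta|\le4R}b\,d\lambda+k^8\sup_{|\zeta|\le\delta}b\Big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
With $g$ and $S_j$ as in Lemma \ref{FORMAL}, put
\[
p_k=\sum_{j=0}^4k^jS_j,\qquad E_k=p_k+\chi\,(ge^{kF}-p_k).
\]
By Taylor's formula and homogeneity,
\begin{equation}\label{REM}
|ge^{kF}-p_k|\le Ck^5|z|^{5\kappa+1}e^{k|F|}\qquad\text{on }\supp\chi .
\end{equation}
In particular $E_k$ is $C^1$. On $B_{4R}$ we have $|p_k|+\chi|g|\le Ck^4$. So \eqref{VLOW} gives
\begin{equation}\label{ESIZE}
|E_k|^2e^{-kv_0}\le|g|^2e^{-k|q|^2}\ \text{ on }U,\qquad |E_k|^2e^{-kv_0}\le Ck^8e^{-k|z|^{32}}\ \text{ off }U .
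\end{equation}
Both right sides are at most $Ck^8$.

Let $\chi_1$ be a cutoff function equal to $1$ on $B_{3R}$ and supported in $B_{4R}$. We have $v\ge v_0+1$ where $d\chi_1\ne0$. Also $\dbar E_k=(ge^{kF}-p_k)\dbar\chi$ vanishes on $U$, and $|\dbar\chi|\le C/|z|$. By \eqref{VLOW}, \eqref{REM} and \eqref{ESIZE},
\[
\int|\dbar(\chi_1E_k)|^2e^{-kv}d\lambda\le Ck^{10}\int_{\C^n}|z|^{10\kappa}e^{-k|z|^{32}}d\lambda+Ck^8e^{-k}.
\]
The first term on the right is $Ck^{10-(10\kappa+2n)/32}$. Since $m\ge3$,
\begin{equation}\label{COUNT}
10-\frac{10\kappa+2n}{32}=10-\frac{152m-8}{32}\le-m-1=-n .
\end{equation}
H\"ormander's theorem therefore gives an entire function $Q_k=\chi_1E_k-r_k$ with
\begin{equation}\label{RK}
\int|r_k|^2e^{-kv}dV_*\le Ck^{-n}.
\end{equation}
Since $\int|Q_k|^2(1+|z|^2)^{-kN_0-2}d\lambda<\infty$, the function $Q_k$ is a polynomial of degree at most $kN_0$.

To prove (1), put $\varrho=k^{-1/32}$. On $B_\varrho$ both $kv$ and $k\chi|F|$ are bounded, and so is $k|F|$ on $B_\varrho\cap\supp\chi$. By \eqref{REM}, \eqref{COUNT} and \eqref{RK},
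\[
\int_{B_\varrho}|Q_k-p_k|^2d\lambda\le Ck^{-n}.
\]
The mean value inequality gives $|Q_k-p_k|^2\le Ck^{-15n/16}=o(k^{-2})$ on $B_{\varrho/2}$. Finally, $p_k=z_0+O(k^{-\kappa})$ for $|z|\le\xi/k$.

To prove (2), note that $r_k$ contributes $Ck^{-n}$. The contribution of $\chi_1E_k$ from the set $|z_0|\le\delta$ is at most $Ck^8\sup_{|\zeta|\le\delta}b$. Its contribution from the part of $\{|z_0|>\delta\}$ outside $U$ is exponentially small, by \eqref{ESIZE}.

On the remaining part, $|g|\le C_\delta(1+k|q|^2)^4$, because $N_j\in I^{2j}$. For fixed $z_0$, the map $(z_1,\dots,z_m)\mapsto q$ is at most $16^m$ to one, and its Jacobian is bounded below there. So the integral of $|E_k|^2e^{-kv}$ over each slice $z_0=\text{const}$ is at most
\[
C_\delta\int_{\C^m}(1+k|q|^2)^8e^{-k|q|^2}d\lambda(q)=C_\delta'k^{-m}.\qedhere
\]
\end{proof}

\subsection{The metrics}
Let $L_0$ be a very ample power of $L$, and choose a finite map $\pi:M\to\CP^n$ with $\pi^*\ocal(1)=L_0$. When $M=\CP^n$, we take $\pi$ to be the identity and $L_0=\ocal(1)$, and below we take $N$ divisible by the degree of $L$. After an affine change of coordinates on $\C^n\subset\CP^n$, the map $\pi$ is unramified over $\bar B_{4R}$.

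We identify $B_{4R}$ with one of the sheets above it, and we trivialize $L_0$ there by pullback. A polynomial of degree at most $kN$ defines, by pullback, a section of $L_0^{kN}$.

\begin{lem}\label{METRIC}
Let $\gamma$ be a smooth strictly subharmonic function on $\C$ with $\gamma(\zeta)\le C\log(2+|\zeta|^2)$, and let $0<\delta<1$. For every large $N$ there is a smooth positively curved metric $h$ on $L_0^N$ such that:
\begin{enumerate}
\item $h=e^{-v_0-\gamma(z_0)}$ on $B_R\setminus B_\delta$;
\item every polynomial $s$ of degree at most $kN$ satisfies
\[
\|s\|^2_{L^2(M,h^k)}\le C\int_{\C^n}|s|^2e^{-k(v+\gamma(z_0))}dV_* .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $v+\gamma(z_0)$ is $C^2$, and away from $0$ it is smooth and strictly plurisubharmonic. Let $\chi_2\ge0$ be a cutoff function supported in $B_\delta$ and equal to $1$ on $B_{\delta/2}$. For small $\epsilon>0$, adding $\epsilon\chi_2(1+|z|^2)$ makes the function strictly plurisubharmonic everywhere. A $C^2$-small change in $B_{\delta/2}$ then makes it smooth. The result $\phi_1$ satisfies $\phi_1\ge v+\gamma$, with equality off $B_\delta$.

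Put $\phi_2=\rmax(\phi_1,N\phi_{FS})$. For large $N$ we have $\phi_2=\phi_1$ on $B_R$, and $\phi_2=N\phi_{FS}\ge v+\gamma+1$ off $B_{3R}$. Thus $\phi_2$ is a smooth positively curved weight on $\ocal(N)$, and $\phi_2\ge v+\gamma$ everywhere.

Choose a smooth function $\vartheta\ge0$ on $M$ such that $\pi^*\phi_{FS}+\vartheta$ is positively curved. Let $\chi_3\ge0$ vanish over $B_R$ and equal $1$ outside $\pi^{-1}(B_{2R})$. Let $h$ be the metric with weight $\pi^*\phi_2+\epsilon\chi_3\vartheta$. For small $\epsilon$ it is positively curved over $\bar B_{2R}$, where $\pi$ is unramified. Elsewhere its weight is
\[
\pi^*(\phi_2-\epsilon\phi_{FS})+\epsilon(\pi^*\phi_{FS}+\vartheta),
\]
which is also positively curved for small $\epsilon$. This proves (1).

We have $|s|^2_{h^k}\le|s|^2e^{-k\phi_2}$. So the part of the integral over $\pi^{-1}(B_{4R})$ satisfies the bound in (2). Outside $B_{4R}$, apply \eqref{MEAN} on $\CP^n$. It bounds $|s|^2e^{-k\phi_2}$ pointwise by $Ck^ne^{-k}$ times the integral in (2).
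\end{proof}

\section{\label{PFFAIL}Failure of $C^1$ convergence: Proof of Theorem \ref{FAIL}}

We work with the line bundle $L_0^N$, where $N>N_0$ is large. Write $h_0=e^{-\phi}$ on $B_R$. For the time $t$ under consideration put
\[
K_k(z)=\sum_ie^{t\eta_i}|s_i(z)|^2=e^{k(\psi_k+\phi)},\qquad z^\pm=(\pm\xi/k,0,\dots,0).
\]
It suffices to find $c>0$, independent of $\xi$, such that for each $\xi\ge1$ and all large $k$,
\begin{equation}\label{DIP}
K_k(z^+)K_k(z^-)\ge c\,\xi^4K_k(0)^2 .
\end{equation}
Indeed, fix $\xi$ with $\log(c\xi^4)\ge2$. Since $\phi$ is smooth,
\[
\psi_k(t,z^+)+\psi_k(t,z^-)-2\psi_k(t,0)\ge\frac2k-O(k^{-2})\ge\frac1k .
\]
By the mean value theorem, $\partial\psi_k/\partial\Re z_0$ varies by at least $1/\xi$ on the segment from $z^-$ to $z^+$. So $\psi_k$ oscillates at time $t$.

In both constructions we put $w=z_0-a$, for a constant $a\in(0,1)$.

\subsection{Rays}
Choose $a$ with $a^2e^{t_0}>1$, and let $0<\delta<1-a$. Let $h_0$ be the metric given by Lemma \ref{METRIC} for
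\[
\gamma=2\log\frac{1+|w|^2}{2}.
\]
We regard $w$ as a section of $L_0$. The test configuration is the deformation to the normal cone of the divisor $\{w=0\}$. Its filtration is
\[
\fcal^{-j}H^0(M,L_0^{kN})=\{s: w^{k-j}\text{ divides }s\},\qquad 0\le j\le k,
\]
with $\fcal^1=0$. It is ample because $N>1$. On $\CP^n$, in the coordinates $(w,z_1,\dots,z_m)$, it is the toric test configuration defined by $f(x)=\max(0,1-x_0)$.

\medskip\noindent{\it Upper bound at $0$.}
Let $\Gamma\subset\Sigma$ be the union of the circles $\{\zeta\varepsilon:|\zeta-a|=1\}$. It lies in $B_R\setminus B_\delta$, and on it $|w|=1$ and $\phi=2\Re F$. Integrate \eqref{MEAN} along $\Gamma$. A given point lies in the balls $B(z,k^{-1/2})$ only for $z$ in a subset of $\Gamma$ of length at most $Ck^{-1/2}$. Hence
\[
\int_\Gamma|s|^2e^{-2k\Re F}\le Ck^{n-1/2}\|s\|^2 .
\]
For $s\in\fcal^{-j}$, apply Lemma \ref{RES} to $s/w^{k-j}$, and compute the residues on the circle $|\zeta-a|=1$. By Cauchy-Schwarz,
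\[
k^2a^{-2(k-j)}|s(0)|^2\le Ck^{n-1/2}\|s\|^2 .
\]
The $s_i$ of weight $-j$ are orthonormal and lie in $\fcal^{-j}$. So $\sum_{\eta_i=-j}|s_i(0)|^2\le Ca^{2(k-j)}k^{n-5/2}$. For $t\ge t_0$ we conclude that
\begin{equation}\label{RAYUP}
K_k(0)\le Ca^{2k}k^{n-5/2}\sum_{j\ge0}(a^2e^t)^{-j}\le Ca^{2k}k^{n-5/2}.
\end{equation}

\medskip\noindent{\it Lower bound at $z^\pm$.}
The section $s=w^kQ_k$ lies in $\fcal^0$, so $\|s\|_t=\|s\|$. We estimate this norm by Lemma \ref{METRIC}(2) and Proposition \ref{QK}(2), with
\[
b=|w|^{2k}e^{-k\gamma}=\Big(\frac{2|w|}{1+|w|^2}\Big)^{2k}\le1 .
\]
On bounded sets $b\le e^{-ck(|w|-1)^2}$. So its integral over $|z_0|\le4R$ is $O(k^{-1/2})$, and it is exponentially small for $|z_0|\le\delta$. Therefore $\|s\|^2\le Ck^{-n+1/2}$. By \eqref{EXT} and Proposition \ref{QK}(1), for $k$ large depending on $\xi$,
\begin{equation}\label{RAYLOW}
K_k(z^\pm)\ge c\,\xi^2k^{n-5/2}(a\mp\xi/k)^{2k},
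\end{equation}
with $c$ independent of $\xi$. Since $(1-\xi^2/(ak)^2)^{2k}\to1$, the bounds \eqref{RAYUP} and \eqref{RAYLOW} give \eqref{DIP}. This proves (1).

\subsection{Segments}
Fix $t\in(0,1)$ and let $a=1/2$. On the strip $0\le\Re\tau\le1$ put
\[
\zeta(\tau)=a\big(1-e^{(\tau-t)/2}\big),\qquad \Lambda=1+a^2e^{-t}.
\]
Then $|\zeta(\tau)|<2$, $\zeta(t)=0$ and $\zeta'(t)\ne0$. There is $\delta>0$ such that $|\zeta(\tau)|\ge2\delta$ on the boundary of the strip. For $j=0,1$, let $h_j$ be the metric given by Lemma \ref{METRIC} for
\[
\gamma_j=\log(1+e^{-j}|w|^2),
\]
with the same $N$. When $\Re\tau=j$, the weight of $h_j$ at the point $\zeta(\tau)\varepsilon$ equals $2\Re F+\log\Lambda$.

\medskip\noindent{\it Upper bound at $0$.}
Let $\|s\|_t=1$, and let $S(\tau)$ be the family \eqref{FAM}. The functions
\[
\Theta_\varepsilon(\tau)=S(\tau)\big(\zeta(\tau)\varepsilon\big)\,e^{-kF(\zeta(\tau)\varepsilon)}
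\]
are bounded and holomorphic on the strip. By \eqref{MEAN}, $|\Theta_\varepsilon|^2\le Ck^n\Lambda^k$ on its boundary, and hence everywhere on it.

Let $\tau(\zeta)$ be the local inverse of $\zeta(\tau)$ near $\tau=t$. Apply Lemma \ref{RES} to the germ $z\mapsto S(\tau(z_0))(z)$, whose value at $0$ is $s(0)$. The integrands are $\Theta_\varepsilon(\tau(\zeta))\zeta^{-\kappa-1}d\zeta$. Computing the residues on a fixed small circle gives $k^2|s(0)|^2\le Ck^n\Lambda^k$. By \eqref{EXT},
\begin{equation}\label{SEGUP}
K_k(0)\le Ck^{n-2}\Lambda^k .
\end{equation}

\medskip\noindent{\it Lower bound at $z^\pm$.}
Consider the bounded holomorphic family
\[
S(\tau)=Q_k\cdot(1+XY)^k,\qquad X=e^{-\tau/2}w,\quad Y=-ae^{-t/2}.
\]
For $\Re\tau=j$ we have
\[
|1+XY|^2=(1+|X|^2)(1+Y^2)-|X-Y|^2=\Lambda e^{\gamma_j}-e^{-j}|z_0-\zeta(\tau)|^2 .
\]
Hence $b=\Lambda^{-k}|1+XY|^{2k}e^{-k\gamma_j}$ is at most $1$, and it is at most $e^{-ck|z_0-\zeta(\tau)|^2}$ on bounded sets. Its integral over $|z_0|\le4R$ is $O(1/k)$, and it is exponentially small for $|z_0|\le\delta$.

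Lemma \ref{METRIC}(2) and Proposition \ref{QK}(2) give $\|S(\tau)\|_j^2\le Ck^{-n}\Lambda^k$, uniformly for $\Re\tau=j$. By \eqref{THREE}, the same bound holds for $\|S(t)\|_t^2$. Now \eqref{EXT} and Proposition \ref{QK}(1) give
\begin{equation}\label{SEGLOW}
K_k(z^\pm)\ge c\,\xi^2k^{n-2}\Lambda^{-k}\big(\Lambda\mp ae^{-t}\xi/k\big)^{2k}.
\end{equation}
The bounds \eqref{SEGUP} and \eqref{SEGLOW} give \eqref{DIP}. This proves (2). \qed

\begin{rem}
The hypothesis $n\ge4$ is used in Lemma \ref{FORMAL} and in \eqref{COUNT}. For $n=4$, the cancellation in $G^2$ is what puts $T_2$ in $I^4+(z_0)$. This keeps the correction $k^2N_2/z_0$ bounded on the tube $|q|\le k^{-1/2}$, away from the origin.
\end{rem}

\section{\label{PFLIP}Lipschitz bounds: Proof of Theorem \ref{LIP}}

A semisimple group acts on $(M,L)$, transitively on $M$. So there are finitely many holomorphic vector fields $V$ which span every tangent space and lift to $L$. Each of them acts on the section ring by a derivation $\delta_V$. On $H^0(M,L^k)$ it has the form $\delta_V=\nabla_V+kH_V$, with $H_V$ a smooth function. By \eqref{MEAN}, $\delta_V$ has norm at most $Ck$ for the $L^2$ norm of any fixed smooth metric. We claim that
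\begin{equation}\label{DER}
\sum_ie^{t\eta_i}|\delta_Vs_i(z)|^2_{h_0^k}\le Ck^2Z_k(t,z).
\end{equation}

For a segment, \eqref{THREE} and \eqref{FAM} show that $\|\delta_Vs\|_t\le Ck\|s\|_t$. The left side of \eqref{DER} is the supremum of $|\delta_Vs(z)|^2_{h_0^k}$ over $\|s\|_t=1$. So the claim follows from \eqref{EXT}.

For a ray, the filtration is multiplicative and finitely generated \cite[\S2]{BHJ}. That is, there are finitely many sections $\sigma_l\in\fcal^{\lambda_l}$ such that each $\fcal^\lambda H^0(M,L^k)$ is spanned by monomials in the $\sigma_l$ of total weight at least $\lambda$. Choose an integer $p\ge0$ with $\delta_V\sigma_l\in\fcal^{\lambda_l-p}$ for all $l$. By the Leibniz rule, $\delta_V\fcal^\lambda\subset\fcal^{\lambda-p}$ for all $k$ and $\lambda$.

Put $\Pi_\lambda(z)=\sum_{\eta_i\ge\lambda}|s_i(z)|^2_{h_0^k}$. Then
\[
\sum_{\eta_i\ge\lambda}|\delta_Vs_i(z)|^2_{h_0^k}=\sup_{s\in\fcal^\lambda,\ \|s\|=1}|\delta_Vs(z)|^2_{h_0^k}\le Ck^2\Pi_{\lambda-p}(z).
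\]
For $t>0$, multiply by $(1-e^{-t})e^{t\lambda}$ and sum over $\lambda\in\Z$. This gives \eqref{DER} with constant $Ce^{tp}$. The case $t=0$ follows by continuity.

By \eqref{DER} and Cauchy-Schwarz, $|VZ_k|\le CkZ_k$. Hence $|d_z\psi_k|\le C$. Also $|\partial_t\psi_k|\le C$, because $|\eta_i|\le Ck$. So the $\psi_k$ are uniformly Lipschitz.

For segments, $\psi_k\to\psi$ uniformly by \cite{B}. For rays we use the standard supermultiplicativity argument (cf.\ \cite{RW}). Put
\[
a_k(t,z)=\sup_\lambda\ \sup_{0\ne s\in\fcal^\lambda}\ e^{t\lambda}\,|s(z)|^2_{h_0^k}\big/\sup_M|s|^2_{h_0^k}.
\]
Then $a_{k+l}\ge a_ka_l$, and $ca_k\le Z_k\le Ck^{2n}a_k$ by \eqref{MEAN}. By Fekete's lemma, $\psi_k$ converges pointwise. By equicontinuity it converges uniformly, and the limit is $\psi$. In both cases, interpolation with the Lipschitz bound gives convergence in $C^{0,\theta}$ for $\theta<1$. \qed

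\end{document}
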